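\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}[1]{\medskip\noindent\textbf{#1.}\ }
\begin{document}

\title{How Many Components Must an Order Parameter Have for Gravity to Emerge?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Rodrigues objected to a model of emergent gravity that a $1$-form built from two Goldstone phases is not a tetrad. We prove sharp local bounds for all models in which the metric or the cotetrad is pulled back from a parameter space of dimension $N$. For $N\le10$, Einstein's equations are never a differential consequence of the emergent field equations. In an explicit model with $N=11$ they always are, and every metric occurs. Moreover, almost no vacuum metric occurs if $N\le9$, and almost no vacuum cotetrad if $N\le15$.
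\end{abstract}

\section{Introduction}

In \cite{sarfatti} gravity is said to emerge from an $S^2$-valued condensate through a $1$-form $\ell\propto\phi\,d\theta-\theta\,d\phi$. Rodrigues \cite{rod} observed that one $1$-form is not a cotetrad, and concluded that Einstein's equations had not been derived. This leaves open whether another ansatz or a larger parameter space would do. We answer that question locally, in four dimensions.

A \emph{metric model} is an $N$-manifold $O$ with a smooth symmetric $2$-tensor $G$ of any rank and signature. A \emph{configuration} is a smooth map $\Psi$ from an open set of $\mathbb{R}^4$ to $O$ such that the \emph{induced} metric $g=\Psi^*G$ is Lorentzian. In a \emph{tetrad model}, $G=\eta_{ab}\alpha^a\alpha^b$ for four $1$-forms $\alpha^a$, and the induced cotetrad is $\varepsilon^a=\Psi^*\alpha^a$. Background coordinates, if the ansatz uses them, count as four of the $N$ components.

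We call a configuration \emph{exact} if Einstein's equations follow from the Euler--Lagrange equations for $\Psi$ and the conservation law by differentiation and linear combination (see \textbf{2}).

\medskip\noindent\textbf{Theorem A.} \emph{(i) If $N\le10$, no configuration of any metric model is exact at any point.}

\emph{(ii) There is a tetrad model with $N=11$ which induces every germ of a Lorentzian metric and in which every configuration is exact.}

\medskip One may also ask only that the vacuum solutions be induced. Fix $\Lambda$, and let $J_m$ be the manifold of $m$-jets at $0$ of Lorentzian metrics with $\mathrm{Ric}=\Lambda g$.

\medskip\noindent\textbf{Theorem B.} \emph{There is an integer $m$ with the following properties.}

\emph{(i) In every metric model with $N\le9$, the $m$-jets of the induced Einstein metrics have measure zero in $J_m$.}

\emph{(ii) In every tetrad model with $N\le15$, the $m$-jets of the induced Einstein cotetrads have measure zero among the $m$-jets of all Einstein cotetrads.}

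\emph{In particular, each such model misses some analytic solution. There are tetrad models which induce all metric germs with $N=10$, and all cotetrad germs with $N=16$.}

\medskip The closest earlier work concerns flat $O$. Ten flat dimensions suffice locally for analytic metrics \cite{friedman}, but the resulting theory \cite{rt} has extra solutions. Bustamante, Debbasch and Brachet \cite{bdb} obtain Einstein's equations for free embeddings, which need $N\ge14$. They ask about $10\le N<14$, and obtain equivalence there by means of boundary conditions. Theorem A answers the local form of their question, with $(O,G)$ arbitrary.

The classical obstructions for vacuum metrics, such as Kasner's theorem that a curved one needs $N\ge6$, rest on the Gauss--Codazzi equations \cite[Ch.~37]{exact}. They do not cover tetrad models, where $G$ is degenerate. Nor does Theorem B follow by counting, since vacuum metrics depend only on functions of three variables. Indeed, on type II backgrounds five algebraic gauge conditions can be imposed on vacuum perturbations \cite{psw}. The main step of our proof is that on a generic background no five conditions can.

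\section{Preliminaries}

\pt{1} Since $g$ is nondegenerate, $\Psi^*TO$ is the direct sum of the image of $d\Psi$ and its $G$-orthogonal complement. Let $\nu_1,\dots,\nu_{N-4}$ be a frame of the complement. For $\delta\Psi=d\Psi(\xi)+f^i\nu_i$ we have
\begin{equation}\label{var}
\delta g=\mathcal{L}_\xi g+f^iB_i ,
\end{equation}
where $B_i$ is the variation produced by $\nu_i$. No derivative of $f^i$ appears, because its coefficient is $G(\nu_i,d\Psi)=0$. In a tetrad model $\alpha^a(\nu_i)=0$, so likewise $\delta\varepsilon^a=\mathcal{L}_\xi\varepsilon^a+f^iB_i^a$.

\pt{2} Let $\E$ be the difference of the two sides of Einstein's equations with a conserved source, so that $\dv\E=0$. By (\ref{var}), varying $\Psi$ in the Einstein--Hilbert action gives only
\[
\E\cdot B_i=0,
\]
where a dot denotes complete contraction. The configuration is \emph{exact} at a point if near it there are linear differential operators $\mathcal{D}^i,\mathcal{D}$ such that
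\begin{equation}\label{exact}
\E=\mathcal{D}^i(\E\cdot B_i)+\mathcal{D}(\dv\E)\quad\text{for all symmetric tensor fields }\E .
\end{equation}
This is the way lost equations are recovered after a complete gauge fixing in \cite{mst}.

We shall exclude (\ref{exact}) even with coefficients that are quotients of power series. For analytic $G$ and $\Psi$, Riquier's existence theorem \cite{riquier} then gives, near generic points, a conserved $\E\ne0$ with $\E\cdot B_i=0$. So for some conserved source $\Psi$ solves the emergent equations but not Einstein's.

\pt{3} Except in Section 3 we work with Taylor series. Let $\Bbbk$ be $\mathbb{R}$ or a real closed extension of it. Let $\F$ be the fraction field of $\Bbbk[[x^0,\dots,x^3]]$, let $\Fb$ be its algebraic closure, and put $D=\Fb[\partial_0,\dots,\partial_3]$. The space $V=\Fb^4$ of vectors is identified with its dual by $g$. We write
\[
a\odot b=\tfrac12(a\otimes b+b\otimes a),\qquad \bar h=h-\tfrac12(\tr h)g,\qquad K\xi=\nabla_{(a}\xi_{b)} .
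\]
For a subspace $W\subset S^2V$, let $\pi_Wh$ be the list of contractions $T\cdot h$ with a basis of $W$, and put $K_W=\pi_WK$. The symbol of $K_W$ at a covector $k$ is $\xi\mapsto(T(k,\xi))_T$. For filtered $D$-modules we use the standard facts in \cite{bjork}.

\section{Eleven Components Give Einstein's Equations}

\pt{4} Let $O$ consist of the pairs $(x,\gamma)$, where $x\in\mathbb{R}^4$, $x^1>0$, and $\gamma^{\mu\nu}$ is a symmetric matrix of signature $(+,-,-,-)$ with
\begin{equation}\label{eleven}
\gamma^{00}=x^1,\qquad\gamma^{01}=x^2,\qquad\gamma^{02}=x^3 .
\end{equation}
Then $N=4+7=11$. Put $G=\gamma_{\mu\nu}dx^\mu dx^\nu$, using the inverse matrix. As $dx^0$ is timelike, the Gram--Schmidt process applied to $dx^0,\dots,dx^3$ gives smooth forms $\alpha^a$ with $G=\eta_{ab}\alpha^a\alpha^b$.

\pt{5} Every Lorentzian germ $g$ is induced. Choose a function $x^0$ with timelike gradient $U$, and put $x^{j+1}=U(x^j)$ for $j=0,1,2$. At the base point,
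\[
dx^j=2\,\partial^{j+1}x^0(U,\dots,U,\cdot)+\text{terms with lower derivatives of }x^0\qquad(j=1,2,3).
\]
Choosing the Taylor coefficients of $x^0$ of orders $2,3,4$ in turn, we make $dx^0,\dots,dx^3$ independent. In these coordinates $g^{\mu\nu}$ satisfies (\ref{eleven}).

\pt{6} In any configuration the $x^\mu$ are local coordinates. The $\E\cdot B_i$ are, up to constants, the seven components $\E_{\mu\nu}$ other than $\E_{00},\E_{01},\E_{02}$. Now
\[
\nabla^\mu\E_{\mu\nu}=|g|^{-1/2}\partial_\mu\big(|g|^{1/2}g^{\mu\alpha}\E_{\alpha\nu}\big)+\tfrac12\E_{\alpha\beta}\,\partial_\nu g^{\alpha\beta}.
\]
By (\ref{eleven}), for $\nu=3$ the right side is $\E_{02}$ plus an expression in the seven components. For $\nu=2$ it is $\E_{01}$ plus an expression in these eight. For $\nu=1$ it is $\frac12\E_{00}$ plus an expression in these nine. This gives (\ref{exact}) and proves Theorem A(ii).

\section{Ten Components Never Do}

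\pt{7} Let $N\le10$, and choose a $4$-dimensional $W$ orthogonal to all $B_i$. The adjoint of (\ref{exact}) writes every symmetric $h$ as $K\xi+f^iB_i$, with $\xi$ and $f^i$ given by differential operators in $h$. So exactness would make the $4\times4$ matrix $K_W$ right invertible over $D$. We show that it never is, for any $g$ and $W$.

For a nonsingular square matrix $\mathbf{A}$ over $D$, the Hilbert function of its cokernel is $d(\mathbf{A})m^3/6+O(m^2)$ with $d(\mathbf{A})\ge0$. This number is the degree of the determinant of \cite{sk}. Put $d=\infty$ for singular matrices. Then $d$ is additive on products and on the diagonal blocks of a triangular matrix. If the entries have orders at most $s_i+t_j$ and the corresponding determinant of symbols is nonzero, $d$ is its degree. A right invertible matrix has $d=0$, so it suffices to prove $d(K_W)>0$.

\pt{8} View $W$ as a space of quadratic forms in $k$. The determinant of the symbol of $K_W$ is their Jacobian, up to a constant. If it is nonzero, $d=4$.

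Otherwise we use Theorems 2.1 and 3.1 of de Bondt and Sun \cite{dbs}. Over an algebraically closed field of characteristic zero they say the following. Three independent quadratic forms whose Jacobian matrix has rank less than three span $S^2H_0$ for a plane $H_0$. Four independent forms in four variables with zero Jacobian span a space of one of these types:
\begin{itemize}
\item[(a)] $W\subset S^2H$ for a hyperplane $H\subset V$;
\item[(b)] $W=S^2H_0\oplus\langle T\rangle$ for a plane $H_0\subset V$;
\item[(c)] $W=V_1\odot V_2$, where $V=V_1\oplus V_2$ and the $V_i$ are planes.
\end{itemize}
Type (c) is their normal form (4), in the variables $x_1\pm\sqrt{-c}\,x_2$ and $x_3\pm\sqrt{-c}\,x_4$.

\pt{9} \emph{Type (a).} Let $H=\ker u$. Then $T\cdot K(fu)=f\,T\cdot\nabla u$ for $T\in W$. If this always vanishes, $K_W$ is singular. Otherwise one equation eliminates $f$ algebraically. There remains $K_{W'}$ acting on $H^*$, where $W'\subset S^2H$ has dimension three.

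If the Jacobian of $W'$ is nonzero, $d=3$. If not, $W'=S^2H_0$ and we repeat the step. Either the operator is singular, or we reach two independent binary quadratic forms. Their Jacobian is nonzero, so $d=2$.

\pt{10} \emph{Type (b), but not (a).} Consider the linear map
\[
S^2H_0\to V/H_0,\qquad X\odot Y\mapsto\nabla_XY+\nabla_YX .
\]
If it is not onto, take a covector $\zeta\ne0$ annihilating $H_0$ and the image. The three equations from $S^2H_0$ vanish on $f\zeta$. The fourth has symbol $T(k,\zeta)$ on $f\zeta$, and this is nonzero since we are not in type (a). Hence $d\ge1$.

If the map is onto, its kernel is spanned by $X\odot Y$ or by $X\odot X$, for a basis $X,Y$ of $H_0$. We shall complete this to a frame $X,Y,Z_1,Z_2$. Put $\zeta_i=\xi(Z_i)$, $x=k(X)$ and $y=k(Y)$. Let $\tau_i(k)$ be the $Z_i$-component of $Tk$; the two are not both zero.

For kernel $X\odot Y$ take $Z_1=\nabla_XX$ and $Z_2=\nabla_YY$. Two equations eliminate $\zeta_1=X\xi(X)$ and $\zeta_2=Y\xi(Y)$. On $(\xi(X),\xi(Y))$ the other two have symbols $(y,x)$ and $(\tau_1x,\tau_2y)$. The determinant $\tau_2y^2-\tau_1x^2$ is nonzero because the $\tau_i$ are linear. So $d=3$.

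For kernel $X\odot X$ put $f=\xi(X)$. If $\nabla_XX\parallel X$, one equation involves only $f$ and has order one, so $d\ge1$. Otherwise take $Y=\nabla_XX$, $Z_1=\nabla_XY+\nabla_YX$ and $Z_2=\nabla_YY$. Three equations eliminate
\[
\xi(Y)=Xf,\qquad\zeta_1=X^2f+Yf,\qquad\zeta_2=YXf .
\]
The fourth becomes a scalar operator on $f$ with third order symbol $x(\tau_1x+\tau_2y)$. If this is nonzero, $d=3$. If it vanishes, we may take $T=2(Y\odot Z_1-X\odot Z_2)$. The operator is then
\[
Y^2f+[Y,X]Xf+Z_1Xf-Z_2f+\text{a combination of }f,\ \xi(Y),\ \zeta_1,\ \zeta_2 .
\]
Its second order symbol is $y^2$ modulo $x$, so $d=2$.

\pt{11} \emph{Type (c).} Write covectors as $k=k_1+k_2$ with $k_i\in V_i^*$, and put $\eta=\xi_1-\xi_2$. Up to a constant, $K_W\xi=d\eta+M\eta$ as a form on $V_1\times V_2$, where $M$ has order zero. Let $x_i$ span the kernel of $k_i$ in $V_i$. The image of the symbol $\eta\mapsto k\wedge\eta$ is the annihilator of $x_1\otimes x_2$.

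Substitute $\eta=\eta'+df+f\omega$, with $\eta'$ in a fixed hyperplane and $\omega$ a fixed covector. This substitution has $d=1$. The column of $f$ now has first order symbol $Mk+k\wedge\omega$. If $(Mk)(x_1,x_2)\ne0$, the determinant of symbols is nonzero, and $d(K_W)=4-1$.

Suppose $(Mk)(x_1,x_2)=0$ identically. Separating bidegrees in $(k_1,k_2)$ shows that $Mk_1$ has the factor $k_1$ and $Mk_2$ has the factor $k_2$. By linearity $Mk=k_1\otimes\omega_2+\omega_1\otimes k_2$ with fixed $\omega_i$. For $\omega=\omega_1-\omega_2$ the column of $f$ therefore has order zero; call it $F$. If $F=0$, then $K_W$ is singular. If $F\ne0$, then $F(x_1,x_2)\ne0$, and $d(K_W)=3-1$. This proves Theorem A(i).

\section{Generic Einstein Metrics and Their Waves}

\pt{12} Einstein's equations are formally integrable \cite{gasqui,krug}. Precisely, the prolonged equations have constant rank along their solution set, each $J_{m+1}\to J_m$ is an affine bundle, and every point of $J_m$ is the jet of an analytic solution. Thus $J_m$ is open in the real locus of a smooth irreducible variety over $\mathbb{Q}(\Lambda)$. Its tangent vectors are the jets of formal solutions of $Eh=0$, where
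\[
Eh=\Box\varphi+2R(\varphi)-2K\dv\varphi+g\dv\dv\varphi,\qquad\varphi=\bar h,\quad R(\varphi)_{ab}=R_{acbd}\varphi^{cd}.
\]
A formal Lorentzian Einstein metric over $\Bbbk$ is \emph{generic} if its Taylor coefficients satisfy no polynomial equation over $\mathbb{Q}(\Lambda)$ other than those valid on the $J_m$. In Sections 5 and 6, $g$ is generic.

\pt{13} Let $\I$ be the left $D$-module generated by the components of $E$. \emph{An operator which kills all formal solutions belongs to $\I$.}

Indeed, let it have order at most $m$, and take solutions whose $m$-jets at $0$ are a basis of the tangent space of $J_m$. Their $m$-jets are independent over $\Fb$. They solve the prolonged linear equations, whose solution space over $\Fb$ is no larger than at $0$. So they span that space, and the operator is a combination of those equations.

Call a pair $(\mathbf{K},\mathbf{L})$ of matrices over $D$ \emph{compatible} if $C\mathbf{K}=0$ implies $C\mathbf{L}\in\I$, for every row $C$. By the above, this holds if $\mathbf{K}y=\mathbf{L}h$ is solvable for every formal solution $h$.

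Since $g$ is generic, each such $h$ defines a derivation on the ring generated by the coefficients of $g$. Extend it to $\Bbbk$, then coefficientwise to $\F$, and then to $\Fb$. We get a derivation $\delta$ which commutes with the $\partial_\mu$ and has $\delta g=h$. Consequently, \emph{if an identity between $g$ and elements $y$ of $\Fb$ linearizes to $\mathbf{K}\,\delta y=\mathbf{L}\,\delta g$, then $(\mathbf{K},\mathbf{L})$ is compatible.}

\pt{14} Let $q(p)=p\cdot p$, let $Q\cong\mathbb{P}^1\times\mathbb{P}^1$ be the quadric of null directions, and let $\X$ be the geodesic spray. Adjoin to $\Fb$ a generic solution $S$ of the eikonal equation. From now on $k=dS$. A polynomial over $\Fb$ vanishes at $k$ only if $q$ divides it, and $\nabla_k(P(k))=(\X P)(k)$. We adjoin solutions of linear transport equations as needed.

A \emph{wave} is $e^{S/z}$ times a formal Laurent series in $z$. Put
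\[
\N=\{e\in S^2V:\bar ek=0\}\supset k\odot V .
\]
There are \emph{vacuum waves} $h=e^{S/z}(e+ze_1+\cdots)$, with $Eh=0$, whose leading amplitudes span $\N$ and satisfy
\begin{equation}\label{tr0}
2\nabla_ke+(\Box S)e=0 .
\end{equation}
This is geometrical optics in the gauge $\dv\varphi=0$ (cf.\ \cite{cb}). At each order one solves $\varphi_jk=-\dv\varphi_{j-1}$, and then corrects $\varphi_j$ by a tensor killing $k$, using the transport equation. The source of that equation kills $k$ because $\dv(\Box+2R)=(\Box+\Lambda)\dv$.

We shall use twice the following fact:
\begin{equation}\label{tt}
p\text{ null},\quad p\perp k,\quad p\nparallel k\quad\Longrightarrow\quad e(p,p)\ne0\text{ for some }e\in\N .
\end{equation}
Take $e=p'\odot p'$, with $p'\perp k$ null and $p\cdot p'\ne0$.

\pt{15} \textbf{Lemma.} \emph{Let $(\mathbf{K},\mathbf{L})$ be compatible, and let $\mathbf{K}_0$ be a square block of rows of $\mathbf{K}$. Suppose that $\mathbf{K}_0$ maps waves onto waves, and that the principal symbols of the operators $C\mathbf{K}_0$ have no common kernel at $k$. If $h$ is a vacuum wave, every wave $y$ solving the rows $\mathbf{K}_0y=\mathbf{L}_0h$ solves $\mathbf{K}y=\mathbf{L}h$.}

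\emph{Proof.} Let $K'$, $L'$ be another pair of rows. The characteristic variety of the cokernel of $\mathbf{K}_0$ does not contain $k$. Neither does that of the submodule generated by $K'$. So $C'K'=C''\mathbf{K}_0$ for some scalar $C'$ whose symbol is nonzero at $k$. Compatibility gives $C'(K'y-L'h)=0$, and $C'$ kills no nonzero wave. $\square$

If $\mathbf{K}$ has order one and its symbol at $k$ is injective, a suitable $\mathbf{K}_0$ exists. Then $y$ starts one power of $z$ later than $\mathbf{L}_0h$.

\pt{16} Call a curve in $Q$, defined over $\Fb$, \emph{invariant} if $\X$ preserves its ideal. An irreducible curve along which $f$ has a zero or pole is invariant exactly when $\X f/f$ is regular along it. The next lemma is an on-shell relative of the theorem that generic metrics have no Killing tensors \cite{km}.

\medskip\noindent\textbf{Lemma.} \emph{There is no invariant curve.}

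\emph{Proof.} The signature is Lorentzian, so an automorphism of $\Fb/\F$ sending $\sqrt{-1}$ to $-\sqrt{-1}$ exchanges the rulings of $Q$. The union of the conjugates of an invariant curve therefore has bidegree $(r,r)$ with $r\ge1$. It is cut out by a reduced form $P(p)$, and $\X P\equiv LP\bmod q$ for some $L$. Linearizing,
\[
(\X-L)\,\delta P\equiv-\tfrac12\,\partial_\mu h^{\alpha\beta}p_\alpha p_\beta\,\frac{\partial P}{\partial p_\mu}+(\text{order zero in }h)\pmod{P,q}.
\]
Regard $\delta P$ as a form of degree $r$ modulo $(P,q)$. The symbol on the left is multiplication by $k\cdot p$. It is injective, since no component of the curve lies in the plane $k\cdot p=0$. By \textbf{13} and \textbf{15}, for every $e\in\N$,
\[
e(p,p)\,k_\mu\,\partial P/\partial p_\mu\in(k\cdot p,\,P,\,q).
\]
A line of $Q$ through the generic point $k$ meets the curve transversally at some $p\ne k$. There $k\cdot p=0$ and $k_\mu\partial P/\partial p_\mu\ne0$. This contradicts (\ref{tt}). $\square$

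\pt{17} \textbf{Lemma.} \emph{There are no independent, orthogonal null vectors $u,n$ over $\Fb$ such that $\nabla_uu=\alpha u$, $\theta:=\dv u-\alpha\ne0$, some coordinate component of $u$ equals $1$, and}
\begin{equation}\label{ric}
\theta\,\big[R(u,n,u,n)+(n\cdot\nabla_cu)(n\cdot\nabla^cu)\big]=(n\cdot\nabla_nu)(\nabla_cu\cdot\nabla^cu).
\end{equation}

\emph{Proof.} Say $u^0=1$. Equation (\ref{ric}) is unchanged by rescaling $n$ or adding a multiple of $u$ to it. So we may take $n$ to be an algebraic function of $g$ and $u$.

Linearize (\ref{ric}) and the three spatial components of $\nabla_uu=\alpha u$, with unknowns $\delta u^i$. The latter three have order one in $h$ and symbol $(u\cdot k)\,\mathrm{Id}$ on $\delta u$. By \textbf{13} and \textbf{15}, each vacuum wave gives a solution $\delta u$ of order $z^0$.

In the linearization of (\ref{ric}), only the curvature contributes at order $z^{-2}$. It gives $e(p,p)=0$ for $p=(u\cdot k)n-(n\cdot k)u$, contradicting (\ref{tt}). $\square$

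\section{Five Gauge Conditions Are Too Many}

\pt{18} Call $W\subset S^2V$ \emph{admissible} if $(K_W,\pi_W)$ is compatible. This says that there is no differential obstruction to imposing the gauge $\pi_Wh=0$ on vacuum perturbations.

\medskip\noindent\textbf{Proposition.} \emph{On a generic Einstein background no $5$-dimensional $W$ defined over $\F$ is admissible.}

\medskip The proof occupies this section. Suppose $W$ is admissible, and put $B=W^\perp$, so that $\dim B=5$.

\subsection{The two possible algebraic forms}

\pt{19} \textbf{Lemma.} \emph{Let a subspace of $S^2V$ of dimension at most five, defined over $\F$, contain $k\odot w+cg$ with $w\ne0$. Then either $w\parallel u$ for a vector $u$ over $\F$, or $w\parallel Ak$. Here $A$ equals $1$ on $V_1$ and $-1$ on $V_2$, for an orthogonal splitting $V=V_1\oplus V_2$ into planes over $\Fb$.}

\emph{Proof.} Identify vectors with forms of bidegree $(1,1)$ in $(x,y)\in\mathbb{P}^1\times\mathbb{P}^1$. Then $S^2V/\langle g\rangle$ is the space of forms of bidegree $(2,2)$, and $k\parallel(x-s)(y-t)$ with $s,t$ generic. Enlarge the image of the subspace to a $5$-dimensional $U$ defined over $\F$. Let $L_s,L'_t\subset U$ consist of the forms divisible by $x-s$ and by $y-t$ respectively. By hypothesis $L_s\cap L'_t\ne0$. By conjugation they have the same dimension, which is at least two.

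Suppose it is larger. Then for all $s_1\ne s_2$ the space $U$ contains a nonzero form $(x-s_1)(x-s_2)p(y)$. Three suitable such forms restrict to independent forms on $y=t$. So $\dim L'_t=2$, a contradiction.

We thus have two families of lines in $\mathbb{P}(U)$, each line of one meeting each line of the other. Neither family has a common point, since no form is divisible by all $x-s$ or by all $y-t$. If one family lay in a plane, both would. The ratio of two forms of that plane would then be constant along both rulings of $Q$, which is absurd. Lines that meet pairwise are concurrent or coplanar. Hence each family consists of skew lines, and they are the two rulings of a smooth quadric in some $\mathbb{P}(U_0)$ with $\dim U_0=4$.

Write $U_0$ as a tensor product of two planes accordingly. Evaluation at $(s,t)$ kills $L_s+L'_t$. So, up to scale, it is the product of a functional depending on $s$ and one depending on $t$. Therefore $U_0=u\,\mathcal{P}\mathcal{P}'$, where $u$ is a fixed form and $\mathcal{P},\mathcal{P}'$ are pencils without base points in $x$ and in $y$. By conjugation the pencils have equal degrees.

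The form in $U$ divisible by $k$ is unique up to scale. If the degree is one, it is $ku$, and $u$ may be taken over $\F$ because $U$ determines $U_0$. If the degree is two, choose coordinates with $\mathcal{P}=\langle1,x^2\rangle$ and $\mathcal{P}'=\langle1,y^2\rangle$. The form is then $(x^2-s^2)(y^2-t^2)$. So $w\parallel(x+s)(y+t)\parallel Ak$, with $V_1=\langle1,xy\rangle$ and $V_2=\langle x,y\rangle$. $\square$

\pt{20} For such a splitting, write $k=k_1+k_2$ and $q_1=k_1\cdot k_1=-k_2\cdot k_2$. Let $k_i^*$ be $k_i$ rotated by a right angle in $V_i$. As the null vector varies, the tensors $k\odot Ak$ span
\[
U_A=S^2_0V_1\oplus S^2_0V_2\oplus\langle g\rangle ,
\]
and so do their trace reverses. The subscript $0$ means trace-free. The orthogonal space $U_A^\perp=(V_1\odot V_2)\oplus\langle A\rangle$ contains
\[
T_\times=k_1^*\odot k_2^*,\qquad T_+=A+2\,k_1\odot k_2/q_1 .
\]
These are trace-free, mutually orthogonal, and kill $k$. Also $T_+\cdot T_+=2$ and $T_\times\cdot T_\times=-q_1^2/2$. Put
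\[
b=T_\times^{ab}k^c\nabla_aA_{bc},\qquad r=T_+^{ab}k^c\nabla_aA_{bc}.
\]
The tensors $T_\times A$ and $T_+A-g$ are antisymmetric, $T_\times Ak=0$, and $T_+Ak=2k$. Since $\nabla k$ is symmetric, every function $f$ satisfies
\begin{equation}\label{br}
T_\times\cdot\nabla(fAk)=bf,\qquad T_+\cdot\nabla(fAk)=2\nabla_kf+(\Box S+r)f .
\end{equation}
As $\nabla A$ exchanges $V_1$ and $V_2$, we have $\X q_1=(\nabla_kA)(k_1,k_2)$ and
\begin{equation}\label{r}
r=A^{ab}k^c\nabla_aA_{bc}+\X q_1/q_1 .
\end{equation}
The curve $q_1=0$ is a reduced union of four lines. On each, $k_i^*=\pm\sqrt{-1}\,k_i$, so $b=\pm\frac12\X q_1$ there. Hence \textbf{16} forces $b\ne0$.

\subsection{The case $B\cap(k\odot V)\ne0$}

By \textbf{19}, either $B\supset u\odot V$ or $B=U_A$.

\pt{21} Let $B\supset u\odot V$, so that $W\subset S^2H$ with $H=u^\perp$. Choose, over $\F$, a $4$-dimensional $W_0\subset W$ on which $T\mapsto T\cdot\nabla u$ vanishes, and a tensor $T_1$ with $T_1u\ne0$. Put $W_1=W_0\oplus\langle T_1\rangle$.

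On $\xi=fu$ the rows from $W_0$ vanish, while the row of $T_1$ is a nonzero operator on $f$. So a relation $CK_{W_1}=0$ cannot involve $T_1$, and $W_1$ is admissible.

Suppose $k\odot w\perp W_1$. Its restriction to $H$ lies in the pencil of conics annihilating $W_0$. The generic linear form $k|_H$ divides no member of a pencil, so $w\parallel u$. Then $T_1(k,u)\ne0$ gives $w=0$. Replacing $W$ by $W_1$, we are in the case treated from \textbf{23} on.

\pt{22} Let $B=U_A$. We apply \textbf{15} with $\mathbf{K}_0=K_{V_1\odot V_2}$. Its symbol has kernel $\langle Ak\rangle$, and its image is the annihilator of $T_\times$.

By (\ref{br}) and $b\ne0$, a wave with amplitude $fAk$ produces any desired $T_\times$-component at its own order in $z$. The other components are produced by a wave one order later. So $\mathbf{K}_0$ maps waves onto waves. Next, compose $\mathbf{K}_0$ with an operator whose symbol is $T_\times$. The result has order at most two, and by (\ref{br}) its second order symbol takes the value $b$ on $Ak$. So the symbols have no common kernel.

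Thus each vacuum wave has a gauge vector $\xi=e^{S/z}(fAk+O(z))$ with $\pi_W(h-K\xi)=0$. Contracting the term of order $z^0$ with $T_\times$ and $T_+$ gives
\[
bf=T_\times\cdot e,\qquad2\nabla_kf+(\Box S+r)f=T_+\cdot e .
\]
Apply $2\nabla_k+\Box S$ to the first equation. Use the second and (\ref{tr0}), and multiply by $b$:
\[
(2\X b-rb)\,T_\times\cdot e+b^2\,T_+\cdot e=2b\,(\X T_\times)\cdot e .
\]
This is linear in $e$, so it holds on all of $\N$. For $e=T_\times$ it reads $2\X b/b=r+2\X q_1/q_1$. By (\ref{r}), the logarithmic derivative of $b^2/q_1^3$ along $\X$ is then a polynomial. But $b^2/q_1^3$ has odd order along each line of $q_1=0$. These lines are invariant, contradicting \textbf{16}.

\subsection{The case $B\cap(k\odot V)=0$}

\pt{23} Now the symbol of $K_W$ is injective at $k$. By \textbf{15}, every vacuum wave can be moved into $B$ by a gauge vector of order $z$. So $\N\subset B+k\odot V$, and the leading amplitudes of the vacuum waves in $B$ span the plane $B\cap\N$.

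Write the trace reverse of such a wave as $e^{S/z}(\varphi_0+z\varphi_1+\cdots)$, with all $\varphi_j\in\bar B$. The term of order $z^{-1}$ in $Eh=0$ is
\begin{equation}\label{T}
2\nabla_k\varphi_0+(\Box S)\varphi_0=2k\odot v-(k\cdot v)g,\qquad v:=\varphi_1k+\dv\varphi_0 .
\end{equation}

Since $\dim W=5$, some nonzero $T\in W$ kills $k$. It is orthogonal to $B+k\odot V$, hence to $\N$, so $T=\overline{k\odot w}$ for some $w$. By \textbf{19}, either $W=U_A$, or $\varphi u=0$ for all $\varphi\in\bar B$.

\pt{24} Let $W=U_A$, so that $\bar B=B=U_A^\perp$ and $\varphi_0=fT_\times+f'T_+$. Put $A'=\nabla_kA$ and $y=2\nabla_kf'+(\Box S)f'$. Contracting (\ref{T}) with $T_+$ and with $A$ gives
\[
y=f\,T_\times\cdot A',\qquad v\cdot Ak=2y-\varphi_0\cdot A'=y-f'\,T_+\cdot A'.
\]
On the other hand $\varphi_1\perp k\odot Ak$ and $\varphi_0Ak=2f'k$. So, by (\ref{br}),
\[
v\cdot Ak=\dv(\varphi_0Ak)-\varphi_0\cdot\nabla(Ak)=y-fb-f'r .
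\]
Hence $fb=f'(T_+\cdot A'-r)$. The pair $(f,f')$ takes two independent values, so $b=0$. This contradicts \textbf{20}.

\pt{25} It remains to treat
\[
\bar B=\{\varphi\in S^2H:\tau\cdot\varphi=0\},\qquad H=u^\perp,
\]
where $\tau$ is a nonzero symmetric form on $H$. Scale $u$ so that one of its components is $1$. The orthogonal projector onto the plane $\Sigma=\{u,k\}^\perp$ is
\[
\Pi=g-\frac{2\,k\odot u}{u\cdot k}+\frac{(u\cdot u)\,k\odot k}{(u\cdot k)^2}.
\]
It has the form $\overline{k\odot w}$, so $\tau\cdot\Pi\ne0$. The amplitudes $\varphi_0$ span the kernel of $\tau$ in $S^2\Sigma$. Thus \emph{a form which kills them all is proportional to $\tau$ on $\Sigma$.}

From $\varphi_ju=0$, and from (\ref{T}) contracted once and twice with $u$, we get
\begin{gather}
u\cdot v=-\varphi_0\cdot\nabla u,\qquad(u\cdot u)(k\cdot v)=2(u\cdot k)(u\cdot v),\label{u1}\\
(u\cdot k)v+(u\cdot v)k-(k\cdot v)u=-2\varphi_0\nabla_ku .\label{u2}
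\end{gather}
Let $\beta$ be the symmetric part of $\nabla u$, so that $\X(u\cdot p)=\beta(p,p)$.

\pt{26} Suppose $u\cdot u\ne0$. Extend $\tau$ to $V$ by $\tau u=0$, and put
\[
P=\tau(k,k)+\frac{(u\cdot k)^2\tr\tau}{u\cdot u}=\frac{(u\cdot k)^2}{u\cdot u}\,\tau\cdot\Pi .
\]
Contract (\ref{T}) with $\tau$, and eliminate $v$ by (\ref{u1}) and (\ref{u2}). The result is $F\cdot\varphi_0=0$, where
\[
F=(u\cdot k)\nabla_k\tau-2(\nabla_ku)\odot(\tau k)+P\beta .
\]
So $F=\lambda\tau$ on $\Sigma$. Differentiating $\Pi k=\Pi u=0$ gives $\X\Pi=-2(\Pi\nabla_ku)\odot k/(u\cdot k)$. Therefore
\[
(u\cdot k)\,\X(\tau\cdot\Pi)+P\,\beta\cdot\Pi=F\cdot\Pi=\lambda\,\tau\cdot\Pi .
\]
The form $\tau$ vanishes on at most two planes of $H$. So $\lambda$ is regular along every irreducible curve other than $u\cdot k=0$. It follows that every component of $P=0$ other than $u\cdot k=0$ is invariant.

By \textbf{16}, $P$ must then be a multiple of $(u\cdot k)^2$ on $Q$. This means that we may take $\tau=g-u\odot u/(u\cdot u)$. In that case $F=P\beta$ on $\Sigma$, so $\beta$ is proportional to $g$ on $\Sigma$. Hence $\beta(p,p)=0$ for all null $p\perp u$. The conic $u\cdot p=0$ is invariant, contradicting \textbf{16}.

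\pt{27} Suppose $u\cdot u=0$. By (\ref{u1}), $u\cdot v=0$ and $\beta\cdot\varphi_0=0$. So $\beta$ is proportional to $\tau$ on a generic plane of $H$, and hence on $H$. If $\beta|_H=0$, the curve $u\cdot p=0$ is invariant. We may therefore take $\tau=\beta|_H$. Then $u\cdot\dv\varphi=0$ for all $\varphi\in\bar B$.

Put $a=\nabla_uu$, so that $a\cdot u=0$. Differentiating $\varphi u=0$ twice gives $u^bu^c\Box\varphi_{bc}=2\varphi(\nabla_cu,\nabla^cu)$. Hence, for $h\in B$,
\[
\tfrac12(Eh)(u,u)=a\cdot\dv\varphi+Z\cdot\varphi,\qquad Z=\nabla_cu\otimes\nabla^cu+R(u,\cdot,u,\cdot).
\]
For our waves this gives $a\cdot v+Z\cdot\varphi_0=0$. By (\ref{u2}), the form
\[
F'=(u\cdot k)Z-2(\nabla_ku)\odot a
\]
kills all $\varphi_0$. So $F'$ and $\beta$ are linearly dependent on $\Sigma$.

This closed condition persists when $k$ is specialized to a null vector $p\perp u$ with $p\nparallel u$. Then $\Sigma=\langle u,p\rangle$, and
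\[
F'(u,p)=0,\qquad F'(p,p)=-2(a\cdot p)\beta(p,p),\qquad\beta(u,p)=\tfrac12\,a\cdot p .
\]
So $(a\cdot p)^2\beta(p,p)=0$ on each of the two totally null planes through $u$. If $\beta$ vanishes on such a plane, so does $a\cdot p=2\beta(u,p)$. In either case, then, $a$ is orthogonal to the plane. The two planes span $H$, so $a=\alpha u$.

Now $F'=(u\cdot k)Z$ on $\Sigma$. Both $Z$ and $\beta$ descend to $H/\langle u\rangle\cong\Sigma$, and they are proportional there. Their traces are $\nabla_cu\cdot\nabla^cu$, because $\mathrm{Ric}(u,u)=0$, and $\theta=\dv u-\alpha=\tau\cdot\Pi\ne0$. Evaluating on a null vector $n\in H$ with $n\nparallel u$ gives (\ref{ric}). This contradicts \textbf{17}, and the Proposition is proved.

\section{What the Vacuum Requires}

\pt{28} We need a variant of Sard's theorem. \emph{Let $\Phi$ be a smooth map and $J$ a submanifold of its target. For almost every $s\in J$, the image of $d\Phi$ contains $T_sJ$ at every point of $\Phi^{-1}(s)$.}

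Locally write $\Phi=(\Phi',\Phi'')$, where $J$ is the zero set of the second group of coordinates. For each set of components of $\Phi''$, consider the manifold where they vanish and have independent differentials. Discard the critical values of $\Phi'$ on these finitely many manifolds. At a point of $\Phi^{-1}(s)$, a maximal independent set gives a manifold with tangent space $\ker d\Phi''$. If $s$ was not discarded, $d\Phi'$ maps this space onto $T_sJ$.

\pt{29} Suppose Theorem B(i) fails for every $m$. Apply \textbf{28} to $j^{m+1}\Psi\mapsto j^m\Psi^*G$. For each $m$ we find a model with $N\le9$ and an induced jet $s_m\in J_m$ which satisfies the conclusion of \textbf{28} and is generic up to order $m$.

Extend $s_m$ to a formal Einstein metric, and pad the $B_i$ with zeros so that there are five. By (\ref{var}), every formal solution of $Eh=0$ has the form $K\xi+f^iB_i$ modulo terms of degree at least $m$.

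Take the coefficientwise ultraproduct of these data along a nonprincipal ultrafilter. We obtain $g$ and $B_1,\dots,B_5$ over a real closed field $\Bbbk$. The metric is Einstein. It is generic, because each fixed nontrivial polynomial is nonzero at $s_m$ for all large $m$. For each fixed $j$, the statement that every solution has the form $K\xi+f^iB_i$ modulo degree $j$ involves finitely many coefficients. By \L o\'s's theorem it holds over $\Bbbk$.

Choose a $5$-dimensional $W$ over $\F$ orthogonal to the $B_i$, and let $CK_W=0$. We may assume that the coefficients of $C\pi_W$ are power series, by expanding in a basis of $\Fb/\F$ and clearing denominators. Then $C\pi_W$ kills every formal solution to every order. By \textbf{13}, $W$ is admissible, contradicting \textbf{18}. So (i) holds for some $m$, and hence for all larger $m$.

\pt{30} Suppose Theorem B(ii) fails for every $m$. Identify a variation of the cotetrad with $\sigma=\eta_{ab}\,\delta\varepsilon^a\otimes\varepsilon^b$, whose symmetric part is $\frac12\delta g$. The argument of \textbf{29} gives a generic $g$ and tensors $B_1,\dots,B_{11}\in V\otimes V$ with the following property. Every $\sigma$ whose symmetric part solves $Eh=0$ equals $\hat K\xi+f^iB_i$ to every order. Here $\hat K$ is the Lie derivative of the cotetrad, and its symmetric part is $K$.

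The space $\hat W$ orthogonal to the $B_i$ has dimension at least five, and $\xi$ has four components. So there is a row $C\ne0$ with $C\pi_{\hat W}\hat K=0$. Every such $C\pi_{\hat W}$ kills all the above $\sigma$, including all antisymmetric ones. It therefore involves only $W'=\hat W\cap S^2V$. It follows that $W'$ is admissible and that the rows of $K_{W'}$ are dependent over $D$.

If $\dim W'\ge5$, a $5$-dimensional subspace contradicts \textbf{18}. If $\dim W'\le4$, then $K_{W'}$ has rank at most three over $D$, while $K$ has rank four. So we can add to $W'$ a tensor over $\F$ which raises the rank. This creates no new relation, and so preserves admissibility. Repeating the step until the dimension is five, we again contradict \textbf{18}. This proves (ii). The existence of analytic solutions which are not induced follows from \textbf{12}.

\pt{31} Both bounds are attained. With $i,j=1,2,3$, take
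\[
\alpha^0=dx^0,\qquad\alpha^i=\sum_{j\le i}y^i_j\,dx^j\qquad(N=10).
\]
Gaussian normal coordinates and the Cholesky factorization show that every metric germ is induced. Next take
\[
\alpha^a=\delta^a_0\,dx^0+y^a_j\,dx^j\qquad(N=16).
\]
Every cotetrad has this form in coordinates that straighten the first vector of its dual frame. This completes the proof of Theorem B.

\section{Conclusion}

The objection of \cite{rod} cannot be met by rearranging the two phases. Together with the background coordinates they give $N=6$, and Theorem B excludes every pulled back tetrad with up to five phases over a fixed background. It also excludes spinor bilinear tetrads, of the kind used in pregeometry \cite{akama}, when they are built from one commuting Dirac spinor ($N=8$). The eight phases in the later version of \cite{sarfatti} give $N=12$. They cannot produce a generic vacuum cotetrad, although our bounds do not exclude them at the level of the metric.

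In summary, ten components are necessary and sufficient to produce the vacuum metrics, eleven to produce Einstein's equations, and sixteen to produce the vacuum cotetrads. These results are local and concern pullbacks by commuting fields. Our proof does not give a value for $m$. Theorem A(i) says that the emergent equations fail to imply Einstein's for general conserved sources; we have not claimed that every such model has a non-Einstein solution with zero source.

\end{document}
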